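\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pt}{\partial_t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\HG}{H^1_{\Gamma,*}}
\newcommand{\MM}{\widetilde{\mathcal M}}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\St}{\mathcal S}
\newcommand{\XX}{\mathfrak X}
\DeclareMathOperator{\Rea}{Re}
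\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}

\title{\sc A short proof of existence and convergence for
Teichm\"uller harmonic map flow from cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rupflin proved that Teichm\"uller harmonic map flow from a cylinder, with Plateau
boundary conditions on two disjoint $C^3$ Jordan curves in $\R^n$, has a global weak
solution for all initial data. She also proved that solutions subconverge to a minimal
cylinder or to two minimal discs unless the three-point-condition degenerates. We give a
short proof of both theorems. It needs no $\eps$-regularity theorem and no blow-up
analysis, and relies only on the Courant--Lebesgue lemma and standard linear theory.
\end{abstract}

\section{Introduction}

Teichm\"uller harmonic map flow, due to Rupflin and Topping \cite{RT}, lowers the energy
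$$E(u,g)=\frac12\int|du|_g^2\,dv_g$$
by moving a map $u$ and the metric $g$ on its domain at the same time. Its non-constant
rest points are branched minimal immersions. Rupflin \cite{R} adapted the flow to the
Douglas--Plateau problem for two disjoint curves, with a cylinder as domain, and
established global existence and asymptotic convergence. The purpose of this paper is to
prove these two results more simply.

For discs no metric has to be evolved, and the flow of the map was studied by Chang and
Liu \cite{CL} and by Duzaar and Scheven \cite{DS}. On the cylinder there are two further
difficulties. The metric is driven by integrals that are quadratic in $du$, so no energy
may be lost in a limit, not even at the six points where the parametrisation is fixed.
Moreover the cylinder might pinch in finite time. In \cite{R} the first difficulty is
resolved by the boundary $\eps$-regularity theorem of \cite{DS}, a blow-up analysis at
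general boundary points and a separate argument at the six points. The second is resolved
by the angular energy estimates and the Bochner formula of \cite{RT2}. We replace these
ingredients by three observations.

\begin{itemize}
\item The difference of two admissible maps is an admissible test function up to a
quadratic error (Lemma \ref{lem:key}). This turns uniform convergence into strong $H^1$
convergence, along the whole boundary at once.
\item The reflected Hopf differential has a measure as its $\bar\partial$-derivative, so
it lies in $L^{3/2}$. With this bound the quadratic error can be absorbed, and the same
lemma gives the $H^2$ estimate. The preliminary $W^{1,4}$ theory of \cite{DS} is not needed.
\item In area coordinates the collar metric is $(y^2+m)^{-1}dy^2+(y^2+m)d\theta^2$, and
pinching is controlled by $\int|u_y|^2$. One integration by parts bounds the contribution
of the angular mean of $u$, and another bounds the rest.
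\end{itemize}

Several ideas are borrowed. Taylor expansion along the boundary curve is Struwe's method
for verifying the Palais--Smale condition in the Plateau problem, and tangential
difference quotients were used for this problem in \cite{Struwe,IS,DS}. Bounding the
gradient by its part normal to the curve is a classical device for conformal maps, see
Heinz and Tomi \cite{HT}. Rupflin and Schrecker \cite{RS} treat the Hopf differential as
an almost meromorphic function with poles at the six points, though they take their $H^2$
bounds from \cite{DS}. Controlling a collar by a weighted energy is the strategy of
\cite{RT2}. The alternating time discretisation and the outline of Section
\ref{sect:asympt} come from \cite{R}. No result of \cite{R,RS,DS,RT2} is used in our proofs.

We know of no other proof of the two theorems. Subsequent work concerns a degenerating
three-point-condition \cite{RS}, finite-time pinching for curved targets \cite{RR}, and
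different flows without a monotonicity constraint \cite{Struwe2,RSW}.

Section \ref{sect:def} recalls the flow and states the theorems. Sections
\ref{sect:short} and \ref{sect:long} prove short-time and long time existence, and Section
\ref{sect:asympt} treats the asymptotics. The appendix contains the Courant--Lebesgue
lemma and a computation for the metrics.

\section{Definition of the flow}\label{sect:def}

\subsection{Admissible maps and metrics}

Let $S^1=\R/2\pi\Z$ and $C_0=[-1,1]\times S^1$, with coordinates $(x,\theta)$. We write
$$C_\pm=\{\pm x>0\},\qquad \Omega_r=\{|x|\ge r\},\qquad
P=\{(\pm1,\theta_k):k=0,1,2\},\quad \theta_k=\tfrac{2\pi k}3 .$$
Let $\XX$ be the space of smooth vector fields on $C_0$ that are tangent to
$\partial C_0$, and $\XX_*$ the subspace of those that vanish on $P$.

Fix regular $C^3$ parametrisations $\alpha_\pm:S^1\to\Gamma_\pm$ of two disjoint Jordan
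curves in $\R^n$, and put $\Gamma=\Gamma_+\cup\Gamma_-$. Let $\TT$ be the set of continuous
non-decreasing $\varphi:\R\to\R$ with $\varphi(\cdot+2\pi)=\varphi+2\pi$ and
$\varphi(\theta_k)=\theta_k$. This set is convex, and any two of its elements differ by at
most $2\pi/3$. The admissible maps and their cones of variations are
\begin{align*}
\HG&=\{u\in H^1(C_0,\R^n):\ u(\pm1,\cdot)=\alpha_\pm\circ\varphi_\pm,\ \varphi_\pm\in\TT\},\\
T_u^+&=\{w\in H^1(C_0,\R^n):\
w(\pm1,\cdot)=\lambda_\pm\alpha_\pm'(\varphi_\pm)(\psi_\pm-\varphi_\pm),\
\lambda_\pm>0,\ \psi_\pm\in\TT\}.
\end{align*}

The admissible metrics depend on a parameter
$$p=(m,b^+,b^-,\phi^+,\phi^-)\in\PP:=(0,\infty)\times D^2\times\R^2,$$
where $D\subset\C$ is the open unit disc. Fix $\eta>0$ and set $y=a_0\tan(a_0x)$, where
$a_0\in(0,\frac\pi2)$ is chosen so that $y$ ranges over $[-y_1,y_1]$ with
$y_1=1/(2\pi\eta)$. Fix smooth cut-off functions $\lambda_1,\lambda_2:[0,1]\to[0,1]$ which
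pass from $0$ to $1$ on $[\frac34,\frac78]$ and on $[\frac12,\frac58]$ respectively. Define
\begin{gather}
\Theta=\theta+2\lambda_1(|x|)\arg(1+b^\pm e^{-i\theta})+\lambda_2(|x|)\phi^\pm
\qquad\text{for }\pm x\ge0,\notag\\
g_p=\rho^{-2}dy^2+\rho^2d\Theta^2,\qquad \rho^2=y^2+m,\qquad \MM=\{g_p:p\in\PP\}.
\label{eq:metric}
\end{gather}
The map $h_{b,\phi}(x,\theta)=(x,\Theta)$ is a diffeomorphism of $C_0$. For
$\pm x\ge\frac78$ we have $e^{i\Theta}=M_{b^\pm,\phi^\pm}(e^{i\theta})$, where
$M_{b,\phi}(z)=e^{i\phi}\frac{z+b}{1+\bar bz}$. With $ds=\rho^{-2}dy$, the function
$z=s+i\Theta$ is a conformal coordinate, and
$$g_p=\rho^2(ds^2+d\Theta^2),\qquad dv_{g_p}=dy\,d\Theta .$$

These are the metrics $h_{b,\phi}^*G_\ell$ of \cite{R}, with $\ell=2\pi\sqrt m$. Indeed,
taking $s=m^{-1/2}\arctan(m^{-1/2}y)$ gives the collar coordinate of \cite{R} and
$\rho=\sqrt m/\cos(\sqrt m\,s)$. The central geodesic has length $\ell$, and
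$\inj(C_0,g_p)=\ell/2$.

We pull the $L^2$ inner product back to $\PP$ by setting
$\norm{\dot p}=\norm{\dot g}_{L^2(C_0,g_p)}$, where $\dot g$ is the derivative of $g_p$ in
the direction $\dot p$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:metric}
\begin{enumerate}
\item[(i)] The map $p\mapsto g_p$ is an embedding. The direction $\partial_m$ is orthogonal
to the other coordinate directions, and there is $c>0$, independent of $p$, such that
\begin{equation}\label{eq:norm}
\norm{\partial_m}^2=4\pi\int_{-y_1}^{y_1}\frac{dy}{(y^2+m)^2},\qquad
\norm{\dot p}^2\ge c\sum_\pm\Big(|\dot\phi^\pm|^2+\frac{|\dot b^\pm|^2}{(1-|b^\pm|^2)^2}\Big).
\end{equation}
\item[(ii)] For each of the six real coordinates $\nu$ of $(b,\phi)$ there is a field
$Y_\nu(p)\in\XX$, smooth in $p$, independent of $m$ and supported in $\Omega_{1/2}$, with
$\partial_\nu g_p=L_{Y_\nu}g_p$. These fields form a basis of a complement of $\XX_*$ in
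$\XX$.
\end{enumerate}
\end{lemma}

\subsection{Definition of the flow}

The Hopf differential of $(u,g)$ is $\Phi=Q\,dz^2$ with
$Q=|u_s|^2-|u_\Theta|^2-2i\,u_s\cdot u_\Theta$. The derivative of $E(u,\cdot)$ in the
direction $k$ is $-\frac14\int\la\Rea\Phi,k\ra\,dv_g$. For $X\in\XX$ with flow $\Psi_\tau$
we have $E(u\circ\Psi_\tau,g)=E(u,\Psi_{-\tau}^*g)$. This is a smooth function of $\tau$,
and its derivative at $\tau=0$ is
$$\St(X):=\frac14\int\la\Rea\Phi,L_Xg\ra\,dv_g .$$

\begin{defn}[\cite{R}]\label{def:flow}
A \emph{weak solution} on $[0,T]$ is a pair
$u\in L^\infty([0,T],\HG)\cap H^1([0,T]\times C_0)$, $g\in C^{0,1}([0,T],\MM)$ such that
\begin{equation}\label{eq:map}
\int_0^T\!\!\int_{C_0}\la du,dw\ra_g+\pt u\cdot w\;dv_g\,dt\ge0
\end{equation}
for all $w\in L^2([0,T],H^1)$ with $w(t)\in T^+_{u(t)}$ for a.e.\ $t$, and
\begin{equation}\label{eq:met}
\pt g=\tfrac14\Pi_g(\Rea\Phi(u,g))\quad\text{for a.e.\ }t,
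\end{equation}
where $\Pi_g$ is the $L^2$-orthogonal projection onto $T_g\MM$. It is \emph{stationary} if
for a.e.\ $t$
\begin{equation}\label{eq:stat}
\St(X)+\int du(X)\cdot\Delta_gu\;dv_g=0\qquad\text{for all }X\in\XX_* .
\end{equation}
It satisfies the \emph{energy inequality} if for a.e.\ $t_1<t_2$
\begin{equation}\label{eq:energy}
E(u,g)(t_1)-E(u,g)(t_2)\ge
\int_{t_1}^{t_2}\tfrac12\norm{\pt u}^2_{L^2(C_0,g)}+\norm{\pt g}^2_{L^2(C_0,g)}\,dt .
\end{equation}
A \emph{global} solution is one that has these properties for every $T<\infty$.
\end{defn}

Writing $g=g_{p(t)}$, we see that \eqref{eq:met} is the ordinary differential equation
\begin{equation}\label{eq:ode}
\dot p=V(u,p):=-\nabla_pE(u,g_p)
\end{equation}
on the Riemannian manifold $\PP$. Here $V$ is the integral of a quadratic form in $du$
whose coefficients are smooth in $(p,x,\theta)$. So $V$ is bounded and Lipschitz when $u$
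ranges over a bounded subset of $H^1$ and $p$ over a compact subset of $\PP$.

\subsection{Main results}

The following are Theorems 2.6 and 2.7 of \cite{R}.

\begin{thm}[Existence of global solutions]\label{thm1}
Every $(u_0,g_0)\in\HG\times\MM$ is the initial value of a global stationary weak solution
which satisfies the energy inequality and is smooth in the interior of $C_0$.
\end{thm}

\begin{thm}[Asymptotics]\label{thm2}
Let $(u,g)$ be any global stationary weak solution satisfying the energy inequality, and
assume that $\limsup_{t\to\infty}\min_\pm(1-|b^\pm(t)|)>0$. Then there are times
$t_i\to\infty$ such that the pairs
$$(u_i,g_i)=h_{0,-2\pi n_i}^*(u,g)(t_i),\qquad n_i^\pm=\lfloor\phi^\pm(t_i)/2\pi\rfloor,$$
converge to a limit $(u_\infty,g_\infty)$ in one of the following two ways.
\begin{enumerate}
\item[I.] (Non-degenerate case) $\inj(C_0,g_i)\not\to0$. The metrics converge smoothly on
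$C_0$ and $g_\infty\in\MM$. The maps converge uniformly, strongly in $H^1(C_0)$ and weakly
in $H^2_{loc}(C_0\setminus P)$. The limit $u_\infty\in\HG\cap C^0(C_0)$ is a possibly
branched minimal immersion.
\item[II.] (Degenerate case) $\inj(C_0,g_i)\to0$. On $C_+\cup C_-$ the metrics converge
locally smoothly, and the maps converge locally uniformly, strongly in $H^1_{loc}$ and,
away from $P$, weakly in $H^2_{loc}$. Each $(C_\pm,g_\infty)$ is isometric to the cusp
$$\big([0,\infty)\times S^1,\ (2\pi\eta+s)^{-2}(ds^2+d\theta^2)\big).$$
Each $u_\infty|_{C_\pm}$ extends across the puncture to a possibly branched minimal disc in
$H^1(D)\cap C^0(\overline D)$ which spans $\Gamma_\pm$ monotonically and satisfies the
three-point-condition.
\end{enumerate}
\end{thm}

\begin{rmk}
As in \cite{R}, smoothness refers to the space variables and to $t>0$, with all spatial
derivatives locally Lipschitz in time. The sign in $h_{0,-2\pi n_i}$ is the one that
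reduces $\phi^\pm$ to $[0,2\pi)$, as in the proof given in \cite{R}. Local convergence on
$C_0\setminus P$ or on $C_\pm$ is always meant up to the boundary $\partial C_0$.
\end{rmk}

\section{Short-time existence of solutions}\label{sect:short}

From now on, integrals and norms are taken with respect to the metric under consideration,
and $\norm\cdot$ without a subscript denotes the $L^2$ norm on $C_0$.

\subsection{Variations along the boundary curves}

Let $(u,g)\in\HG\times\MM$ be such that $f:=\Delta_gu$, taken in the sense of distributions
in the interior, lies in $L^2(C_0)$. Then
$$\LL(w):=\int\la du,dw\ra+f\cdot w$$
depends only on the trace of $w\in H^1$. We call $(u,g)$ a \emph{Plateau pair} if moreover
$\LL\ge0$ on $T_u^+$ and \eqref{eq:stat} holds.

Let $U$ be a union of disjoint tubular neighbourhoods of $\Gamma_+$ and $\Gamma_-$ on which
the nearest point projection $\pi_\Gamma$ is $C^2$. Write $\alpha$ for $\alpha_+$ or
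$\alpha_-$ according to the component, and let
$\sigma=\alpha^{-1}\circ\pi_\Gamma:U\to S^1$. Choose $\kappa\in C_c^\infty(U)$ with
$\kappa=1$ on $\Gamma$, and $\beta\in C^\infty(S^1,\R)$ with $\beta(r)=r$ for
$|r|\le2\pi/3$. For $a,c\in\R^n$ and $r\in\R$ put
\begin{align*}
F(a,r)&=\kappa(a)\big[\alpha(\sigma(a)+r)-\alpha(\sigma(a))\big],&
A(a)&=\kappa(a)\alpha'(\sigma(a)),\\
Z(a,c)&=\kappa(a)\kappa(c)\,\beta(\sigma(c)-\sigma(a)),&
W(a,c)&=A(a)Z(a,c).
\end{align*}
These functions are $C^2$ with bounded derivatives. If $u,v\in\HG$ have traces
$\alpha\circ\varphi$ and $\alpha\circ\psi$, then on $\partial C_0$
\begin{equation}\label{eq:traces}
u+F(u,r)=\alpha(\varphi+r),\qquad Z(u,v)=\psi-\varphi,\qquad
W(u,v)=\alpha'(\varphi)(\psi-\varphi).
\end{equation}
Since $\alpha\in C^3$, the function $\partial_r^2F$ is $C^1$ with bounded derivatives. By
Taylor's formula, for scalar $\zeta\in H^1\cap L^\infty$ the remainder
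$R=F(u,\zeta)-A(u)\zeta$ satisfies
\begin{equation}\label{eq:taylor}
|R|\le C\zeta^2,\qquad |dR|\le C\big(|\zeta||d\zeta|+\zeta^2|du|\big).
\end{equation}

\begin{lemma}\label{lem:key}
Let $(u,g)\in\HG\times\MM$ with $f=\Delta_gu\in L^2$. Then $\LL\ge0$ on $T_u^+$ if and only if
\begin{equation}\label{eq:VI}
\LL(W(u,v))\ge0\qquad\text{for all }v\in\HG .
\end{equation}
In that case every bounded $\om$ with $u+\om\in\HG$ satisfies
\begin{equation}\label{eq:key}
\LL(\om)\ge-C\int|du||\om||d\om|+\big(|du|^2+|f|\big)|\om|^2,
\end{equation}
where $C$ depends only on $\alpha_\pm$.
\end{lemma}

\begin{proof}
By \eqref{eq:traces} we have $W(u,v)\in T_u^+$. Conversely, let $w\in T_u^+$. After
truncating and scaling we may assume that $w$ is bounded and $\lambda_\pm\le1$. Then
$\zeta=\kappa(u)\,d\sigma(u)w$ lies in $H^1$ and has trace
$\lambda_\pm(\psi_\pm-\varphi_\pm)$. As $\TT$ is convex, $v=u+F(u,\zeta)$ belongs to
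$\HG$, and $W(u,v)$ has the same trace as $w$. This proves the equivalence.

Now let $v=u+\om$ and $\zeta=Z(u,v)$. By \eqref{eq:traces}, $\om$ has the same trace as
$F(u,\zeta)=W(u,v)+R$. Hence $\LL(\om)\ge\LL(R)$. Since $Z$ is $C^2$ and vanishes on the
diagonal, we have $|\zeta|\le C|\om|$ and $|d\zeta|\le C(|d\om|+|\om||du|)$. So
\eqref{eq:taylor} gives \eqref{eq:key}.
\end{proof}

Since $W$ is Lipschitz, we also have
\begin{equation}\label{eq:Wcont}
u_i\to u,\ v_i\to v\ \text{ in }H^1\quad\Longrightarrow\quad
W(u_i,v_i)\weakto W(u,v)\ \text{ in }H^1 .
\end{equation}
The test maps $v$ in \eqref{eq:VI} do not depend on $u$, which allows us to localise in time.

\begin{lemma}\label{lem:slice}
Let $(u,g)$ have the regularity required in Definition \ref{def:flow}. Then
\eqref{eq:map} and stationarity hold if and only if, for a.e.\ $t$, $(u,g)(t)$ is a
Plateau pair and $\pt u=\Delta_gu$.
\end{lemma}

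\begin{proof}
For sufficiency, integrate in time. For necessity, test \eqref{eq:map} with
$\pm\mathbf 1_I(t)\xi$ and with $\mathbf 1_I(t)W(u(t),v)$. Here $I$ is any interval, and
$\xi$ and $v$ run through countable dense subsets of $H^1_0$ and $\HG$. Outside one null
set of times this gives $\pt u=\Delta_gu$ and, by \eqref{eq:Wcont}, also \eqref{eq:VI}.
\end{proof}

\subsection{The time discretisation scheme}\label{sect:scheme}

\begin{lemma}\label{lem:min}
For $\hat u\in\HG$, $g\in\MM$ and $\delta>0$, the functional
$E(\cdot,g)+\frac1{2\delta}\norm{\cdot-\hat u}^2$ has a minimiser $u$ in $\HG$. The pair
$(u,g)$ is a Plateau pair with $\Delta_gu=(u-\hat u)/\delta$.
\end{lemma}

\begin{proof}
The set $\HG$ is sequentially weakly closed by Lemma \ref{lem:CL}, so a minimiser exists.
Variations in $H^1_0$ give the equation, and the variations $u\circ\Psi_\tau$ generated by
$X\in\XX_*$ give \eqref{eq:stat}. For $v\in\HG$ and $0\le\eps\le1$, the map
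$u+F(u,\eps Z(u,v))$ lies in $\HG$. By \eqref{eq:taylor} it equals
$u+\eps W(u,v)+O(\eps^2)$ in $H^1$. This gives \eqref{eq:VI}.
\end{proof}

Let $K\subset\PP$ be compact, $p_0\in K$, $u_0\in\HG$ and $E(u_0,g_{p_0})\le E_0$. Put
$t_k=k\delta$, $p^\delta(0)=p_0$ and $u^\delta(0)=u_0$. Given $u_k$ and $p^\delta(t_k)$, let
$u_{k+1}$ be a minimiser from Lemma \ref{lem:min} for $\hat u=u_k$ and
$g=g_{p^\delta(t_k)}$. On $(t_k,t_{k+1}]$ set
$$u^\delta=u_{k+1},\qquad g^\delta=g_{p^\delta(t_k)},\qquad f^\delta=(u_{k+1}-u_k)/\delta,$$
and continue $p^\delta$ by solving $\dot p^\delta=V(u^\delta,p^\delta)$. For every $t>0$,
$(u^\delta,g^\delta)(t)$ is then a Plateau pair with Laplacian $f^\delta(t)$.

The energy $e^\delta(t)=E(u^\delta(t),g_{p^\delta(t)})$ drops by at least
$\frac\delta2\norm{f^\delta(t_{k+1})}^2$ immediately after $t_k$. Between these times it
decreases at the rate $\norm{\dot p^\delta}^2$. So $e^\delta\le E_0$.

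Fix a compact neighbourhood $K'$ of $K$. As long as $p^\delta\in K'$, the map $u^\delta$
is bounded in $H^1$, by Poincar\'e's inequality and because its trace is bounded. Hence
$\dot p^\delta$ is bounded too. There is therefore $T=T(K,E_0)>0$ such that $p^\delta$
exists and stays in $K'$ on $[0,T]$, for every $\delta$. We take $\delta=T/j$,
$j\in\mathbb N$. Then $\int_0^T\norm{f^\delta}^2dt\le2E_0$, and for $0\le t\le t'-\delta$,
$t'\le T$,
\begin{equation}\label{eq:disc}
e^\delta(t)-e^\delta(t')\ge\int_t^{t'}\norm{\dot p^\delta}^2
+\frac12\int_{t+\delta}^{t'}\norm{f^\delta}^2_{L^2(C_0,g^\delta)} .
\end{equation}

\subsection{A priori estimates up to the boundary}

In view of the asymptotic analysis we allow a limit parameter $p$ with $m=0$. Put
$\Sigma=C_0$ if $m>0$ and $\Sigma=C_+\cup C_-$ if $m=0$. Formula \eqref{eq:metric} defines
$g_p$ on $\Sigma$, and $p_i\to p$ implies $g_{p_i}\to g_p$ in $C^\infty_{loc}(\Sigma)$.

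\begin{prop}\label{prop:compact}
Let $(u_i,g_{p_i})$ be Plateau pairs with Laplacians $f_i$. Suppose that
$E(u_i,g_{p_i})+\norm{f_i}$ is bounded and that
$p_i\to p\in[0,\infty)\times D^2\times\R^2$. Then a subsequence of $u_i$ converges locally
uniformly on $\Sigma$ and strongly in $H^1_{loc}(\Sigma)$. The limit $u$ is continuous and
has traces $\alpha_\pm\circ\varphi_\pm$ with $\varphi_\pm\in\TT$, and
$f_i\weakto\Delta_{g_p}u$ in $L^2_{loc}(\Sigma)$. If $m>0$, then $(u,g_p)$ is a Plateau pair.
\end{prop}

\begin{proof}
The traces are bounded, so along a subsequence $u_i\weakto u$ in $H^1_{loc}(\Sigma)$ and
$f_i\weakto\Delta_{g_p}u$ in $L^2_{loc}(\Sigma)$. By Lemma \ref{lem:CL} we may assume that
the parametrisations of the traces converge uniformly in $\TT$. Interior $H^2$ estimates
give locally uniform convergence on $\Sigma\setminus\partial C_0$.

Let $r=0$ if $m>0$, and let $r\in(0,1)$ be arbitrary if $m=0$. Given $\eps>0$, choose a
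smooth map $v$ with $|u_i-v|\le\eps$ on $\partial\Omega_r$ for all large $i$. The
solutions of
$$\Delta_{g_{p_i}}v_i=f_i\ \text{ in }\Omega_r,\qquad v_i=v\ \text{ on }\partial\Omega_r$$
are bounded in $H^2(\Omega_r)$, hence precompact in $C^0(\Omega_r)$. The maximum principle
gives $|u_i-v_i|\le\eps$. Applied to a single $i$, the same comparison shows that each
$u_i$ is continuous. Thus $(u_i)$ is totally bounded in $C^0(\Omega_r)$, and $u_i\to u$
locally uniformly on $\Sigma$.

Next take $0\le\chi\in C_c^\infty(\Sigma)$ with $\chi=1$ on $\Omega_r$. Apply
\eqref{eq:key} to $u_i$ and $\om_i=\chi(u-u_i)$. The right-hand side tends to zero, because
$\om_i$ is bounded in $H^1$ and tends to zero uniformly. Hence
$$\liminf\int\chi\la du_i,d(u-u_i)\ra\ge0 .$$
Weak convergence gives $\int\chi\la du,d(u-u_i)\ra\to0$. Subtracting, we find
$\int\chi|d(u-u_i)|^2\to0$.

If $m>0$, we can now pass to the limit in \eqref{eq:stat} and, by \eqref{eq:Wcont}, in
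\eqref{eq:VI}.
\end{proof}

This is all that the existence proof requires. For Theorem \ref{thm2} we also need $H^2$
bounds, and for these we reflect the Hopf differential. Since $\Rea\Phi$ is trace-free,
$\St$ can be computed in the flat metric $ds^2+d\Theta^2$, which gives
$$\St(X)=\Rea\int Q\,\partial_{\bar z}(X^s+iX^\Theta)\,ds\,d\Theta .$$
Normalise $s$ to vanish on a given boundary circle, and extend $Q$ across it by
$Q(-\bar z)=\overline{Q(z)}$. For a complex test function $\xi$ on the doubled collar, let
$X_\xi$ be the field with $X^s+iX^\Theta=\xi(z)-\overline{\xi(-\bar z)}$. This expression
is imaginary for $s=0$, so $X_\xi\in\XX$. Substituting $z\mapsto-\bar z$ on the reflected
half yields
\begin{equation}\label{eq:reflect}
\Rea\int_{\text{double}}Q\,\partial_{\bar z}\xi\;ds\,d\Theta=\St(X_\xi).
\end{equation}

\begin{prop}\label{prop:H2}
The subsequence in Proposition \ref{prop:compact} is bounded in
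$H^2_{loc}(\Sigma\setminus P)$.
\end{prop}

\begin{proof}
Only boundary points need attention. We work on $\Omega_{1/2}$, where the metrics and their
conformal coordinates converge smoothly. We drop the index $i$; all constants are
independent of it.

\emph{Step 1: $Q$ is bounded in $L^{3/2}(\Omega_{3/4})$.}
Let $X\in\XX$ be supported in $\Omega_{1/2}$. Using the fields of Lemma
\ref{lem:metric}(ii) at one fixed parameter, write $X=X_*+\sum c_\nu Y_\nu$ with
$X_*\in\XX_*$. The $c_\nu$ are linear in $X|_P$, so $|c_\nu|\le C\norm X_{L^\infty}$. We
bound $\St(X_*)$ by \eqref{eq:stat} and $\St(Y_\nu)$ by the energy, and obtain
$|\St(X)|\le C\norm X_{L^\infty}$.

By \eqref{eq:reflect}, applied to $\xi$ and $i\xi$, the distribution $\partial_{\bar z}Q$
is a measure of bounded mass on the doubled collar. Also $Q$ is bounded in $L^1$. For a
cut-off function $\chi$ on a coordinate disc we have
$\chi Q=\frac1{\pi z}*\partial_{\bar z}(\chi Q)$. Since $1/z\in L^{3/2}_{loc}$, the claim
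follows.

\emph{Step 2: absorbing the error in \eqref{eq:key}.}
Let $\eps\in(0,1)$ be small, depending only on $\alpha_\pm$. By uniform convergence there
is $r\in(\frac34,1)$, independent of $i$, such that $\dist(u,\Gamma)\le\eps$ on
$\Omega_r$. Put $N=u-\pi_\Gamma(u)$ there, and let $e$ be the unit tangent of $\Gamma$ at
$\pi_\Gamma(u)$. Then $|d\pi_\Gamma(u)-e\otimes e|\le\frac14$ if $\eps$ is small. The
eigenvalues of $u^*g_{\R^n}$ are $\frac12(|du|^2\pm\rho^{-2}|Q|)$, and the larger one
bounds $|e\cdot du|^2$. Therefore
$$\la du,dN\ra\ge\tfrac34|du|^2-|e\cdot du|^2\ge\tfrac14|du|^2-\tfrac12\rho^{-2}|Q| .$$
Let $\om\in H^1\cap L^\infty$ be supported in $\{|x|>r\}$. As $N$ vanishes on
$\partial C_0$, we have $\LL(|\om|^2N)=0$. With $G=\rho^{-2}|Q|+|f|$ this gives
$$\frac14\int|du|^2|\om|^2\le\int G|\om|^2+2\eps\int|du||\om||d\om|,$$
and so
\begin{equation}\label{eq:weight}
\int|du|^2|\om|^2\le8\int G|\om|^2+64\eps^2\norm{d\om}^2 .
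\end{equation}
Suppose that also $u+\om\in\HG$. Apply Young's inequality in \eqref{eq:key}, insert
\eqref{eq:weight}, and fix $\eps$ small enough. This gives
$\LL(\om)\ge-\frac14\norm{d\om}^2-C\int G|\om|^2$. By Step 1 and the compactness of
$H^1\subset L^6$,
$$C\int G|\om|^2\le C'\norm\om_{L^6}^2\le\tfrac18\norm{d\om}^2+C''\norm\om^2 .$$
Since $\int\la du,d\om\ra=E(u+\om,g)-E(u,g)-\frac12\norm{d\om}^2$, we conclude that
\begin{equation}\label{eq:convex}
\tfrac18\norm{d\om}^2\le E(u+\om,g)-E(u,g)+\int f\cdot\om+C\norm\om^2 .
\end{equation}

\emph{Step 3: difference quotients.}
Let $\Psi_\tau$ be the flow of $X=\chi(x)(1-\cos3\theta)\partial_\theta\in\XX_*$, where
$\chi$ is supported in $\{|x|>r\}$ and equals $1$ near $x=\pm1$. Put
$\om_\tau=u\circ\Psi_\tau-u$. For $|\tau|\le1$,
$$\norm{\om_{\tau}}\le C|\tau|,\qquad
\norm{\om_\tau+\om_{-\tau}}=\norm{\om_\tau-\om_\tau\circ\Psi_{-\tau}}
\le C|\tau|\,\norm{d\om_\tau},$$
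and $\tau\mapsto E(u+\om_\tau,g)=E(u,\Psi_{-\tau}^*g)$ has bounded second derivative.
Adding \eqref{eq:convex} for $\om_\tau$ and $\om_{-\tau}$ gives
$$\norm{d\om_\tau}^2\le C\tau^2+C|\tau|\,\norm{d\om_\tau}.$$
Thus $\norm{d\om_\tau}\le C|\tau|$, and $du(X)$ is bounded in $H^1$. This bounds
$u_{\theta\theta}$ and $u_{x\theta}$ in $L^2$ near each point of $\partial C_0\setminus P$.
The equation $\Delta_gu=f$ then bounds $u_{xx}$.
\end{proof}

\subsection{Convergence of the time discretisation scheme}

\begin{prop}\label{prop:short}
For initial data as in Section \ref{sect:scheme} there is a stationary weak solution on
$[0,T]$, $T=T(K,E_0)$, with $u(t)\in\HG$ for every $t$. It satisfies \eqref{eq:energy} for
$t_1=0$ and for a.e.\ $t_1$, in each case for all $t_2\in(t_1,T]$.
\end{prop}

\begin{proof}
Along a sequence $\delta\to0$, the curves $p^\delta$ converge uniformly to a Lipschitz
curve $p$, and $f^\delta\weakto f$ in $L^2([0,T]\times C_0)$. Put $g=g_p$ and
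$u(t)=u_0+\int_0^tf$. We have $u^\delta(t)=u_0+\int_0^{t_{k+1}}f^\delta$ on
$(t_k,t_{k+1}]$, and these maps are bounded in $H^1$. Hence $u^\delta(t)\weakto u(t)$ in
$H^1$ for every $t$, and $u(t)\in\HG$. The linear equation
$\Delta_{g^\delta}u^\delta=f^\delta$ passes to the limit in distributions, so
$\Delta_gu=f=\pt u$.

By Fatou's lemma, for a.e.\ $t$ the norms $\norm{f^\delta(t)}$ are bounded along some
subsequence. For such $t$, Proposition \ref{prop:compact} shows that $(u,g)(t)$ is a Plateau
pair. Lemma \ref{lem:slice} now gives \eqref{eq:map} and stationarity.

For the metric, consider the uniformly bounded functions
$$d^\delta(t)=\frac{\norm{u^\delta(t)-u(t)}_{H^1}}{1+\norm{f^\delta(t)}} .$$
They tend to zero for every $t>0$. Indeed, along a subsequence with $d^\delta(t)\ge c>0$
the norms $\norm{f^\delta(t)}$ would be bounded, and Proposition \ref{prop:compact} would
give a contradiction. By the Cauchy--Schwarz inequality and dominated convergence,
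$$\int_0^T\norm{u^\delta-u}_{H^1}\,dt\le C\norm{d^\delta}_{L^2(0,T)}\to0 .$$
Hence $\dot p^\delta=V(u^\delta,p^\delta)\to V(u,p)$ in $L^1(0,T)$, which proves
\eqref{eq:ode}.

Along a further subsequence, $e^\delta(t_1)\to E(u,g)(t_1)$ for a.e.\ $t_1$, and this is
trivially true for $t_1=0$. For these $t_1$, \eqref{eq:energy} follows from
\eqref{eq:disc} by weak lower semicontinuity.
\end{proof}

\section{Long time existence}\label{sect:long}

\begin{lemma}\label{lem:apriori}
Given $(u_0,g_0)\in\HG\times\MM$ and $T<\infty$, there is a compact set $K\subset\PP$ with
the following property. If a weak solution on $[0,T']$, $T'\le T$, has these initial data
and satisfies \eqref{eq:energy} for $t_1=0$ and all $t_2$, then $p(t)\in K$ for all
$t\in[0,T']$.
\end{lemma}

\begin{proof}
Let $E_0=E(u_0,g_0)$. The curve $p$ has length at most $(E_0T)^{1/2}$. By \eqref{eq:norm},
$\phi^\pm$ stays bounded and $b^\pm$ travels a bounded hyperbolic distance in $D$. It
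remains to bound $m$ from above and below.

In the coordinates $(y,\Theta)$, which do not depend on $m$,
\begin{equation}\label{eq:Em}
E=\frac12\int\rho^2|u_y|^2+\rho^{-2}|u_\Theta|^2,\qquad
\partial_mE=\frac12\int|u_y|^2-\rho^{-4}|u_\Theta|^2=\frac12\int\rho^{-4}\Rea Q .
\end{equation}
For a.e.\ $\Theta$, the curve $u(\cdot,\Theta)$ joins $\Gamma_-$ to $\Gamma_+$. So
$E_0\ge\frac m2\int|u_y|^2\ge cm\dist(\Gamma_+,\Gamma_-)^2$, which bounds $m$ from above.
Consequently $\norm{\partial_m}^2\ge cm^{-3/2}$ by \eqref{eq:norm}. By orthogonality,
\eqref{eq:ode} gives $\dot m=-\norm{\partial_m}^{-2}\partial_mE$, and therefore
\begin{equation}\label{eq:mdot}
\frac d{dt}m^{-1/2}\le C\int|u_y|^2 .
\end{equation}

Fix a cut-off function $\chi(y)$ which equals $1$ near $0$ and is supported in an interval
$I$ on which $|y|<\frac12$ and $|x|<\frac12$. On $I\times S^1$ we have $\Theta=\theta$ and
\begin{equation}\label{eq:heat}
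\pt u=(\rho^2u_y)_y+\rho^{-2}u_{\theta\theta}.
\end{equation}
Write $u=\bar u+\tilde u$ there, with $\bar u(y,t)$ the mean over $\theta$. Since
$\rho\ge|y|$, the energy controls $u_y$ where $\chi\ne1$, so
\begin{equation}\label{eq:split}
\int|u_y|^2\le C+\norm{\chi\tilde u_y}^2+\norm{\chi\bar u_y}^2 .
\end{equation}

\emph{The oscillating part.}
Put $B_1=\norm{\chi\tilde u_y}$ and $B_2=\norm{\chi\rho^{-2}u_\theta}$. Wirtinger's
inequality gives $\norm{\chi\rho^{-2}\tilde u}\le B_2$ and $\norm{\chi'\tilde u}\le C$.
Testing \eqref{eq:heat} at a.e.\ fixed time with $\chi^2\rho^{-2}\tilde u$, we get
\begin{align*}
B_1^2+B_2^2&=\int2y\chi^2\rho^{-2}\,\tilde u\cdot\tilde u_y
-2\chi\chi'\,\tilde u\cdot\tilde u_y-\chi^2\rho^{-2}\,\tilde u\cdot\pt u\\
&\le B_1B_2+CB_1+B_2\norm{\pt u}.
\end{align*}
Hence $B_1^2\le C(1+\norm{\pt u}^2)$.

\emph{The mean.}
With $q=\bar u_y$, averaging \eqref{eq:heat} gives $\pt\bar u=(\rho^2q)_y$. As $m$ is
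positive and continuous on $[0,T']$, it follows that
$\bar u\in H^1([0,T'],L^2(I))\cap L^2([0,T'],H^2(I))$. So $J(t)=\int\chi^2|q|^2dy$ is
absolutely continuous on $[0,T']$, and
$$J'=-2\int(\chi^2q)_y\cdot(\rho^2q)_y\,dy
=-2\int(\chi\rho q_y+2\chi'\rho q)\cdot(\chi\rho q_y+2\chi\rho_yq)\,dy .$$
Using $-a\cdot c\le\frac14|a-c|^2$ and $|\rho_y|\le1$, we find
$$J'\le2\int(\chi'\rho-\chi\rho_y)^2|q|^2\,dy\le4J+CE_0 .$$
Hence $J(t)\le Ce^{4t}$.

Insert both bounds into \eqref{eq:split} and \eqref{eq:mdot}. Since
$\int_0^{T'}\norm{\pt u}^2dt\le2E_0$, we obtain $m(t)^{-1/2}\le Ce^{4t}$, where $C$ depends
on the initial data but not on $T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We apply Proposition \ref{prop:short} repeatedly, restarting from the final value each
time. All properties listed there, including that form of the energy inequality, survive
concatenation. By Lemma \ref{lem:apriori}, every step that starts before a given time $T$
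can be taken of the same length $T(K,E_0)$. So we reach the times $1,2,\dots$ in turn and
obtain a global solution.

In the interior, $u$ solves the linear equation $\pt u=\Delta_{g(t)}u$. Its coefficients
and all their spatial derivatives are locally Lipschitz in space and time. By interior
Schauder theory \cite[Chapter III, \S12]{LSU}, all spatial derivatives of $u$ and $\pt u$
are continuous in the interior for $t>0$.
\end{proof}

\section{Asymptotics of global solutions}\label{sect:asympt}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Choice of times.}
By \eqref{eq:energy}, the energy is essentially bounded and
$\norm{\pt u}^2+\norm{\dot p}^2$ is integrable on $[0,\infty)$. Choose $\tau_i\to\infty$
with $\sup_i|b^\pm(\tau_i)|<1$. By \eqref{eq:norm}, $b^\pm$ stays in a fixed compact subset
of $D$ on all the intervals $[\tau_i,\tau_i+1]$. By Lemma \ref{lem:slice} and
\eqref{eq:ode}, we can pick $t_i\in[\tau_i,\tau_i+1]$ so that $(u,g)(t_i)$ are Plateau
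pairs of bounded energy along which
\begin{equation}\label{eq:PS}
\norm{\Delta_gu}+\norm{\nabla_pE}\to0 .
\end{equation}

The diffeomorphism $h_{0,-2\pi n_i}$ is the identity near $\partial C_0$. Pulling back by
it acts on $\PP$ as the isometry $\phi\mapsto\phi-2\pi n_i$. So the pairs
$(u_i,g_i)=(u_i,g_{p_i})$ have all the above properties, and their parameters $\phi_i$ are
bounded. The energy bounds $m_i$ from above, as in Lemma \ref{lem:apriori}. We may thus
assume that $p_i\to p\in[0,\infty)\times D^2\times\R^2$.

\emph{Convergence.}
Propositions \ref{prop:compact} and \ref{prop:H2} give a subsequence which converges as in
case I if $m>0$, and as in case II if $m=0$, with $g_\infty=g_p$. The limit $u_\infty$ is
continuous on $\Sigma$, harmonic and of finite energy. Its traces are
$\alpha_\pm\circ\varphi_\pm$ with $\varphi_\pm\in\TT$, so it is non-constant on each
component of $\Sigma$.

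\emph{Conformality.}
Let $\St_i$ and $\St_\infty$ be the functionals $\St$ of $(u_i,g_i)$ and of the limit. For
$X\in\XX_*$ supported in $\Omega_{1/2}$, \eqref{eq:stat} and \eqref{eq:PS} give
$\St_i(X)\to0$. The norms $\norm{\partial_\nu g_{p_i}}$ are bounded, so also
$$\St_i(Y_\nu(p_i))=-\partial_\nu E(u_i,g_{p_i})\to0 .$$
By strong convergence in $H^1(\Omega_{1/2})$ and Lemma \ref{lem:metric}(ii),
$\St_\infty(X)=0$ for all $X\in\XX$ supported in $\Omega_{1/2}$. The function $Q$ of the
harmonic map $u_\infty$ is holomorphic in the interior of $\Sigma$. By \eqref{eq:reflect}
and Weyl's lemma, its reflection is holomorphic across all of $\partial C_0$, including $P$.

If $m>0$, then $Q$ is holomorphic on the torus obtained by doubling $C_0$. It is therefore
constant, and real by the reflection symmetry. By \eqref{eq:PS} and \eqref{eq:Em},
$\int\rho^{-4}\Rea Q=0$. So $Q=0$. Being non-constant, harmonic and weakly conformal,
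$u_\infty$ is a possibly branched minimal immersion. This is case I.

If $m=0$, the substitution $s=|y|^{-1}-2\pi\eta$ turns
$g_\infty=y^{-2}dy^2+y^2d\Theta^2$ on $C_\pm$ into the stated cusp metric. The reflected
function $Q$ is holomorphic and integrable on $\R\times S^1$. It tends to zero at both ends
by the mean value property, so $Q=0$. The map $M_{b^\pm,\phi^\pm}^{-1}(e^{-s+i\Theta})$
identifies $C_\pm$ conformally with $\overline D$ minus an interior point, and sends
$(\pm1,\theta)$ to $e^{i\theta}$. An isolated singularity of a harmonic function of finite
energy is removable. So $u_\infty|_{C_\pm}$ extends to a possibly branched minimal disc
with trace $\alpha_\pm\circ\varphi_\pm$. This is case II.
\end{proof}

\appendix
\section{Appendix}

\subsection{The Courant--Lebesgue lemma}

We use the following classical consequence of the Courant--Lebesgue lemma
\cite[Chapter I, \S4]{Struwe}. If a family of maps in $H^1(D,\R^n)$ has bounded energy,
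and its traces are continuous weakly monotone parametrisations of a fixed Jordan curve with
a fixed three-point-condition, then these traces are equicontinuous.

\begin{lemma}\label{lem:CL}
If $u_i\in\HG$ is bounded in $H^1(\Omega_{1/2})$, then a subsequence of the
parametrisations $\varphi_{i,\pm}$ converges uniformly to elements of $\TT$. In particular,
$\HG$ is sequentially weakly closed in $H^1$.
\end{lemma}

\begin{proof}
Identify each component of $\Omega_{1/2}$ with an annulus in $\overline D$ by
$(x,\theta)\mapsto|x|e^{i\theta}$. Cut off near the inner circle, extend by zero, and apply
the statement above and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Properties of the metrics and diffeomorphisms}

\begin{proof}[Proof of Lemma \ref{lem:metric}]
We omit the superscripts $\pm$. We have $\partial_\theta\Theta=1-\lambda_1+\lambda_1K_b>0$,
where $K_b=(1-|b|^2)/|1+\bar be^{i\theta}|^2$.

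(i) Differentiating \eqref{eq:metric} gives
$\dot g=\dot m(-\rho^{-4}dy^2+d\Theta^2)+2\rho^2\,d\dot\Theta\,d\Theta$. Regard
$\dot\Theta$ as a function of $(y,\Theta)$. In the orthonormal coframe
$(\rho^{-1}dy,\rho\,d\Theta)$,
$$\dot g=\begin{pmatrix}-\dot m\rho^{-2}&\rho^2\partial_y\dot\Theta\\
\rho^2\partial_y\dot\Theta&\dot m\rho^{-2}+2\partial_\Theta\dot\Theta\end{pmatrix}.$$
Since $\partial_\Theta\dot\Theta$ has mean zero on each circle,
$$\norm{\dot p}^2=\int2\dot m^2\rho^{-4}+2\rho^4(\partial_y\dot\Theta)^2
+4(\partial_\Theta\dot\Theta)^2\;dy\,d\Theta .$$
This gives the orthogonality and the value of $\norm{\partial_m}$.

For $\frac12\le|x|\le\frac58$ we have $\dot\Theta=\lambda_2\dot\phi$ and
$\rho\ge|y|\ge c$. So the second term contributes at least $c|\dot\phi|^2$. For
$|x|\ge\frac78$,
\begin{equation}\label{eq:poisson}
\partial_\Theta\dot\Theta=\frac{\dot K_b}{K_b}
=-2\Rea\Big[\overline{\dot b}\Big(\frac b{1-|b|^2}
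+\frac{e^{i\theta}}{1+\bar be^{i\theta}}\Big)\Big]
=-\frac{2\Rea\big(\overline{\dot b}\,e^{i(\Theta-\phi)}\big)}{1-|b|^2}.
\end{equation}
The square of this has integral $4\pi|\dot b|^2/(1-|b|^2)^2$ over each circle. This proves
\eqref{eq:norm}, and shows that $p\mapsto g_p$ is an immersion.

It is an embedding because $p$ can be recovered smoothly from $g_p$. Indeed,
$m=g_{\theta\theta}$ at $x=0$, and $g_{x\theta}/g_{\theta\theta}=\pm\lambda_2'\phi$ for
$\frac12\le\pm x\le\frac58$. On $\partial C_0$ we have
$K_b=\rho^{-1}\sqrt{g_{\theta\theta}}$, and $b=-\frac1{2\pi}\int e^{i\theta}K_b\,d\theta$.

(ii) Put $Y_\nu=(\partial_\nu\Theta/\partial_\theta\Theta)\,\partial_\theta$. Then
$Y_\nu y=0$ and $Y_\nu\Theta=\partial_\nu\Theta$, so $L_{Y_\nu}g_p=\partial_\nu g_p$. On a
boundary circle,
$$\frac{\dot\Theta}{\partial_\theta\Theta}
=\frac{\dot\phi\,|1+be^{-i\theta}|^2+2\Ima\big(\dot b(e^{-i\theta}+\bar b)\big)}{1-|b|^2}$$
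is a trigonometric polynomial of degree at most one. If it vanishes identically, then
$\dot b=0$ by \eqref{eq:poisson}, and then $\dot\phi=0$. Counting dimensions, we see that
each real trigonometric polynomial of degree at most one occurs exactly once. Exactly one
such polynomial takes prescribed values at $\theta_0,\theta_1,\theta_2$, which proves the
claim.
\end{proof}

\end{document}
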